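\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact Black Hole Remnant from Gravity's Rainbow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the black hole (BH) remnant predicted by gravity's rainbow
exists as a spacetime. Taking the probe energy to be the local curvature scale,
we obtain, for general rainbow functions, a single metric whose Hawking
temperature is exactly the rainbow temperature. This metric leaves a remnant if
and only if it is nonsingular, and its curvature then has a bound independent of
the BH mass. For a class that includes the Amelino-Camelia functions, it is the
vacuum solution of a covariant spherically symmetric action whose Wald entropy
is the rainbow entropy. We prove that in every smooth realization of this
thermodynamics the remnant is a degenerate horizon at a stationary point of the
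area, and that the photon luminosity, with all greybody factors included,
vanishes as $T^{2\Delta+4}$ with $\Delta>1$. The mass approaches the remnant
value as $t^{-1/(1+\Delta)}$, instead of the $t^{-1}$ given by the
Stefan--Boltzmann law.
\end{abstract}

\maketitle

\section{Introduction}

Many approaches to quantum gravity suggest that the relation between energy and
momentum is deformed near the Planck energy $E_p$. A much studied modified
dispersion relation (MDR) is that of Amelino-Camelia et al.\ \cite{AC},
\begin{equation}
E^2-p^2\left[1-\eta\,(E/E_p)^n\right]=m^2 .
\label{mdr}
\end{equation}
Magueijo and Smolin \cite{MS} carried such deformations over to curved
spacetime. In their gravity's rainbow, an MDR $E^2f^2-p^2g^2=m^2$ comes with a
metric that depends on the energy $E$ of the probe. Equation (\ref{mdr})
corresponds to
\begin{equation}
f=1,\qquad g=\sqrt{1-\eta\,(E/E_p)^n}.
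\label{fg}
\end{equation}

Ali \cite{Ali} applied this framework to the Schwarzschild BH. Setting
$E=1/r_h$ with $r_h=2GM$, he found the temperature
\begin{equation}
T=\frac{1}{8\pi GM}\,\frac{g}{f}\bigg|_{E=1/r_h}.
\label{AliT}
\end{equation}
For the functions (\ref{fg}) with $\eta>0$, it vanishes at
$M_{min}=\eta^{1/n}E_p/2$, together with the specific heat and the
Stefan--Boltzmann emission rate. He concluded that evaporation ends in a
remnant. The argument was later extended to rotating, charged and higher
dimensional black objects \cite{AFK}, and to position dependent energies
\cite{HL}.

The status of this remnant has remained unsettled. If $1/r_h$ is identified
with the momentum of the emitted quantum instead of its energy, the minimum
mass for $\eta>0$ disappears \cite{GK,MWY}. A recent analysis stresses that the
choice of $E$ is an input, and that the temperature alone does not fix the
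evaporation \cite{BJ}. Moreover, at $M=M_{min}$ the spatial part of the rainbow
metric is infinite everywhere, so the remnant has no geometry from which its
horizon or its radiation could be computed.

In this work we supply that geometry. We read $E=1/r_h$ as a statement about
the background, and extend it off the horizon as the local curvature scale. We
then show the following.
\begin{enumerate}
\item For general $f$ and $g$, Eq.~(\ref{AliT}) is the exact Hawking
temperature of one metric, seen by quanta of every frequency. This metric has a
remnant if and only if it is nonsingular.
\item If the first zero of $g^2/f^2$ is simple, the metric obeys covariant
field equations with a Birkhoff theorem, and the entropy of \cite{Ali} is their
Wald entropy.
\item In the same case, every smooth static family with the horizon radius and
temperature of \cite{Ali} ends in a degenerate horizon at a stationary point of
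the area.
\item Every such family has a photon luminosity proportional to
$T^{2\Delta+4}$ near the remnant, with $\Delta>1$. We determine both $\Delta$
and the coefficient.
\end{enumerate}
The last two results do not depend on our choice of $E$ away from the horizon.

In Section \ref{standard} we recall the standard description of Hawking
radiation. Section \ref{rainbow} treats the rainbow BH and its remnant, and
Section \ref{conclusions} contains our conclusions. We set $\hbar=c=k_B=1$ and
$G=1/E_p^2$.

\section{Standard Hawking radiation}
\label{standard}

Let $x$ be an affine parameter along radial light rays. A static, spherically
symmetric metric then reads
\begin{equation}
ds^2=-F\,dt^2+\frac{dx^2}{F}+r^2d\Omega^2=-F\,dv^2+2\,dv\,dx+r^2d\Omega^2 ,
\label{general}
\end{equation}
where $F$ and $r$ are functions of $x$, and $F\to1$ at infinity. The horizon
$x_h$ is the outermost zero of $F$. Its surface gravity and temperature are
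\cite{Hawking}
\begin{equation}
\kappa=\tfrac12F_x(x_h),\qquad T=\frac{\kappa}{2\pi},
\label{kappa}
\end{equation}
where subscripts denote partial derivatives.

In terms of the tortoise coordinate $y=\int dx/F$, both polarizations of a
photon with frequency $\omega$ and multipole number $j\geq1$ obey
\begin{equation}
\psi''+\left[\omega^2-j(j+1)W\right]\psi=0,\qquad W=F/r^2 .
\label{maxwell}
\end{equation}
If ${\cal T}_j(\omega)$ is the transmission probability of this equation, the
photon luminosity is \cite{Hawking,Page}
\begin{equation}
P=\frac1\pi\sum_{j\geq1}(2j+1)\int_0^\infty
\frac{\omega\,{\cal T}_j(\omega)}{e^{\omega/T}-1}\,d\omega .
\label{lum}
\end{equation}
As in \cite{Ali}, we consider energy loss through photons. In the adiabatic
approximation it is governed by $dM/dt=-P$.

For the Schwarzschild BH, $r=x$ and $F=1-2GM/x$. Then $T=1/(8\pi GM)$, and
scaling gives $P\propto M^{-2}$. The mass reaches zero in a finite time, while
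the temperature and the luminosity diverge.

\section{Rainbow black hole}
\label{rainbow}

\subsection{Temperature and minimum mass}

The rainbow Schwarzschild metric is \cite{MS}
\begin{equation}
ds^2=-\frac{F}{f^2}dt^2+\frac{1}{g^2}\left(\frac{dr^2}{F}+r^2d\Omega^2\right),
\qquad F=1-\frac{r_h}{r}.
\label{MSmetric}
\end{equation}
Its radial light cones and its surface gravity involve the rainbow functions
only through
\begin{equation}
U(E)=g^2/f^2 .
\end{equation}
We assume that $U$ is smooth for $E>0$ and continuously differentiable at
$E=0$, with $U(0)=1$. If $U$ vanishes somewhere, we call its first zero
$1/\ell$. For the functions (\ref{fg}) with $\eta>0$ and $n\geq1$, we have
$U=1-(\ell E)^n$ and $\ell=\eta^{1/n}/E_p$.

The square of the Schwarzschild Weyl tensor is $12(r_h/r^3)^2$. Hence
$\sqrt{r_h/r^3}$ is a local curvature scale, and it equals $1/r_h$ on the
horizon. We take it as the probe energy. We give the radial light cones their
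rainbow form, and keep the Schwarzschild values of $g_{tt}$ and of the areas:
\begin{equation}
ds^2=-F\,dt^2+\frac{dr^2}{F\,U(E)}+r^2d\Omega^2,\qquad
F=1-\frac{r_h}{r},\qquad E^2=\frac{r_h}{r^3}.
\label{metric}
\end{equation}
This metric is our postulate. Since $U=1+O(r^{-3/2})$, its ADM mass is $M$.

Setting $dx=dr/\sqrt U$ brings it to the form (\ref{general}), with
\begin{equation}
r_x^2=U,\qquad r_{xx}=-\frac{3EU'}{4r},\qquad F_x=rE^2r_x .
\label{rx}
\end{equation}
At $r=r_h$ we have $E=1/r_h$, and Eq.~(\ref{kappa}) gives
\begin{equation}
T=\frac{\sqrt{U(1/r_h)}}{8\pi GM},
\label{T}
\end{equation}
which is exactly Eq.~(\ref{AliT}).

The Kretschmann scalar of (\ref{general}) is $4K_1^2+8K_2^2+8K_3^2+4K_4^2$.
Using Eq.~(\ref{rx}), the four sectional curvatures are, up to signs,
\begin{align}
K_1&=\tfrac12F_{xx}=-E^2\left(U+\tfrac38EU'\right), &
K_2&=\frac{F_xr_x}{2r}=\tfrac12E^2U,\nonumber\\
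K_3&=K_2+\frac{Fr_{xx}}{r}=K_2-\tfrac34\left(r^{-2}-E^2\right)EU', &
K_4&=\frac{1-Fr_x^2}{r^2}=\frac{1-U}{r^2}+E^2U .
\label{K}
\end{align}

Suppose first that $U$ has no zero. Then $r$ takes all positive values, and
every $M>0$ gives a BH with $T>0$. Inside the horizon $F<0$, so $K_4\geq1/r^2$
and the curvature diverges as $r\to0$.

Suppose next that $U$ has a zero. The solution of the second equation in
(\ref{rx}) then has $E\leq1/\ell$, that is
\begin{equation}
r\geq r_0=(r_h\ell^2)^{1/3}.
\label{throat}
\end{equation}
It exists for all real $x$, because $r_x$ is bounded. If the zero is simple,
$r$ has a minimum $r_0$, the throat, and is even about it. If the zero is
multiple, $r\to r_0$ as $x\to-\infty$. In both cases there is a horizon when
$r_h>r_0$ and none when $r_h<r_0$. The threshold is $r_h=\ell$, or
\begin{equation}
M_{min}=\frac{\ell}{2G},
\label{Mmin}
\end{equation}
and the temperature (\ref{T}) tends to zero there. For the functions
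(\ref{fg}), this is Ali's value $\eta^{1/n}E_p/2$.

For $M\geq M_{min}$, both $1/r$ and $E$ are at most $1/\ell$. By
Eq.~(\ref{K}), the curvature therefore has a bound that does not depend on $M$.
For the functions (\ref{fg}) we have $EU'=-n(1-U)$, and the bound is
\begin{equation}
R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\leq
\frac{24}{\ell^4}\,\max\left(1,\tfrac{3n}{4}\right)^2 .
\end{equation}
A geodesic with energy $e$, angular momentum $L$ and squared tangent
$-\epsilon$ obeys $\dot x^2=e^2-F(\epsilon+L^2/r^2)$. The right side is
bounded, so $x$ stays in a compact interval during any finite affine time. In
that interval $F$ and $r>0$ are smooth, and the zeros of $F$ are crossed in the
usual Eddington--Finkelstein or Kruskal charts \cite{Walker}. The maximal
extension is thus geodesically complete.

We conclude that \emph{the metric (\ref{metric}) has a minimum BH mass if and
only if it is nonsingular, and both happen exactly when $g/f$ vanishes at a
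finite energy.} For example, the temperature found in \cite{GK} corresponds to
$U=1/(1+\ell^2E^2)$, which gives neither a remnant nor a regular interior.

The curvature scale is singled out among the choices $E=(r_h/r)^\alpha/r$,
$\alpha>-1$, all of which reproduce Eq.~(\ref{T}). For a simple zero, the value
of $K_1$ at the throat is proportional to
$\ell^{-2}(r_h/\ell)^{(1-2\alpha)/(1+\alpha)}$. It stays at the quantum gravity
scale $\ell^{-2}$ for large BHs only if $\alpha=1/2$.

\subsection{Entropy and specific heat}

From now on the zero of $U$ is simple. We write $n=-EU'$ at $E=1/\ell$, in
agreement with Eq.~(\ref{fg}). To derive the entropy from an action, we use the
known reconstruction of two-dimensional Horndeski theories from their mass
function \cite{KMT,BCR}. The areal radius is not monotonic, so we take $x$,
measured from the throat, as the dilaton.

Let $\lambda=r_h^{1/3}$. Equation (\ref{rx}) shows that
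$r(x,M)=\lambda R(z)$ with $z=x/\lambda$, where $R$ is an even function,
independent of $M$, with $zR'\geq0$. Thus $1-F=\lambda^2/R(z)$, and at fixed
$x$
\begin{equation}
\frac{\partial\ln(1-F)}{\partial\ln\lambda}=2+\frac{zR'}{R}\geq2 .
\end{equation}
The relation $\chi=F(x,M)$ can therefore be inverted globally as
$GM=\mu(x,\chi)$. The function $\mu$ is smooth for all real $x$ and all
$\chi<1$, including the horizons and the throat, and $\mu_\chi<0$.

Now let $q_{ab}$ be any two-dimensional Lorentzian metric, with scalar
curvature ${\cal R}$, and let $x$ be a scalar field with
$\chi=(\nabla x)^2<1$. The four-dimensional metric is
$q_{ab}\,dx^adx^b+r^2d\Omega^2$, with $r=r(x,\mu/G)$. Consider the action
\begin{equation}
I=\frac1G\int d^2x\sqrt{-q}\,
\left[\Phi(x){\cal R}+H(x,\chi)\Box x+Z(x,\chi)\right],
\label{action}
\end{equation}
with the smooth coefficients
\begin{equation}
\Phi=-\int_0^x\mu_\chi(x',0)\,dx',\qquad
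H=-\int_0^\chi\frac{\mu_\chi(x,\chi')-\mu_\chi(x,0)}{\chi'}\,d\chi',\qquad
Z=\mu_x+2\chi\Phi''+\chi H_x .
\label{coeff}
\end{equation}
It does not contain $M$. In the limit $\ell\to0$ one has $\mu=x(1-\chi)/2$ for
$x>0$. The bracket then becomes $x^2{\cal R}/4+(1+\chi)/2$, which is the
spherically reduced Einstein--Hilbert Lagrangian.

To vary $q^{ab}$ we use the two-dimensional identity
\begin{equation}
x_ax_b\Box x-\chi_{(a}x_{b)}+\tfrac12q_{ab}\,\chi^cx_c
=\chi\left(q_{ab}\Box x-\nabla_a\nabla_bx\right),
\end{equation}
where $x_a=\nabla_ax$ and $\chi_a=\nabla_a\chi$. It is verified at once in an
orthonormal frame aligned with $x_a$. We find
$\delta I=G^{-1}\int\sqrt{-q}\,{\cal E}_{ab}\,\delta q^{ab}$, with
\begin{equation}
{\cal E}_{ab}=(\Phi'+\chi H_\chi)(q_{ab}\Box x-\nabla_a\nabla_bx)
+(Z_\chi-H_x-\Phi'')\,x_ax_b
+\tfrac12q_{ab}\,(2\chi\Phi''+\chi H_x-Z).
\end{equation}
By Eq.~(\ref{coeff}), the three coefficients in parentheses are $-\mu_\chi$,
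$0$ and $-\mu_x$. With a source $\tau_{ab}$, the field equations are therefore
\begin{equation}
\mu_\chi\left(\nabla_a\nabla_bx-q_{ab}\Box x\right)-\tfrac12\mu_x\,q_{ab}
=\tfrac12G\,\tau_{ab}.
\label{field}
\end{equation}
Wherever $x_a\neq0$, the equation for $x$ follows from the Bianchi identity.

In vacuum, Eq.~(\ref{field}) gives $\nabla_a\nabla_bx=\frac12q_{ab}\Box x$ and
$\mu_\chi\Box x=-\mu_x$. Hence
\begin{equation}
\nabla_a\mu=(\mu_x+\mu_\chi\Box x)\,x_a=0,
\end{equation}
so $\mu=GM$ is constant and $\chi=F(x,M)$. Since $\nabla_a\nabla_bx$ is pure
trace, $x$ is affine along null geodesics, and the two-dimensional metric can
be written as $-\chi\,dv^2+2\,dv\,dx$. This proves a Birkhoff theorem:
\emph{every vacuum solution with $x_a\neq0$ is locally the metric
(\ref{metric}).}

Conversely, take $-F(x,M(v))\,dv^2+2\,dv\,dx$ with any positive function
$M(v)$. Then $\nabla_a\nabla_bx=\frac12F_xq_{ab}+\frac12F_v\,v_av_b$.
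Differentiating $\mu(x,F)=GM$ gives $\mu_x+\mu_\chi F_x=0$ and
$\mu_\chi F_v=G\dot M$. So Eq.~(\ref{field}) holds with the null dust source
\begin{equation}
\tau_{ab}=\dot M\,v_av_b .
\label{vaidya}
\end{equation}
For constant $M$, this confirms that (\ref{metric}) is a vacuum solution.

The Wald entropy \cite{Wald} of the action (\ref{action}) is
$S=4\pi\Phi(x_h)/G$. On the horizon $\mu(x_h,0)=GM$, and so
\begin{equation}
G\,dM=\mu_x\,dx_h=-\mu_\chi F_x\,dx_h=4\pi T\,d\Phi .
\end{equation}
The first law $dM=T\,dS$ thus follows from the action. Since $x_h=0$ at
$M_{min}$,
\begin{equation}
S=\frac{2\pi}{G}\int_\ell^{r_h}\frac{r\,dr}{\sqrt{U(1/r)}} .
\end{equation}
For the functions (\ref{fg}) with $n=4$, this is
$S=\pi\sqrt{16M^4-\eta E_p^4}/E_p^2$, the entropy of \cite{Ali}. For the same
functions with any $n$, the specific heat is
\begin{equation}
{\cal C}=\frac{dM}{dT}=\frac{16\pi GM^2\sqrt{1-u}}{(n+2)u-2},\qquad
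u=\left(\frac{M_{min}}{M}\right)^n .
\end{equation}
It is positive near the remnant and vanishes at $M_{min}$.

\subsection{Geometry of the remnant}

We now ask which features of the remnant are forced by its thermodynamics. Let
$\delta=M-M_{min}$, and consider any family of metrics (\ref{general}) with the
following properties.
\begin{itemize}
\item[(a)] For $M\geq M_{min}$, the functions $F$ and $r>0$ are smooth in
$(x,M)$ outside and across the horizon. The position $x_h(M)$ is continuous,
and $F>0$ for $x>x_h$.
\item[(b)] As $x\to\infty$, $F=1+O(x^{-1})$, $F_x=O(x^{-2})$ and
$r_x=1+O(x^{-1})$, locally uniformly in $M$.
\item[(c)] $\kappa>0$ for $\delta>0$, and $\kappa^2\sim b\,\delta$ as
$\delta\to0$, for some $b>0$.
\end{itemize}
The temperature (\ref{T}) satisfies (c) with $b=n/(4\ell^2M_{min})$, and the
metric (\ref{metric}) satisfies all three conditions.

A star will denote a value on the horizon at $M=M_{min}$. Put
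$\xi=x_h-x_*$. Differentiating $F(x_h,M)=0$ gives
$d\xi/dM=-F_M/(2\kappa)=O(\delta^{-1/2})$, and hence $\xi=O(\delta^{1/2})$.
Since $F_x^*=0$, Taylor's formula gives
\begin{equation}
2\kappa=F_{xx}^*\,\xi+O(\delta).
\end{equation}
Condition (c) now requires that $F_{xx}^*\neq0$ and that $|\xi|$ be exactly of
order $\delta^{1/2}$. As $F>0$ outside the horizon, $F_{xx}^*>0$. The remnant
therefore has a double horizon, with near-horizon geometry $AdS_2\times S^2$.

If in addition the horizon radius is $2GM$, as in \cite{Ali}, then
\begin{equation}
2G\delta=r(x_h,M)-r_*=r_x^*\,\xi+O(\delta),
\end{equation}
which forces $r_x^*=0$. Thus \emph{in every smooth realization of the rainbow
horizon radius and temperature, the remnant is a degenerate horizon at a
stationary point of the area.} In particular, no smooth family with $r=x$, such
as those of Bardeen or Hayward type, can realize them.

\subsection{Emission rate}

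We next evaluate the luminosity (\ref{lum}) as $\delta\to0$, for any family
obeying (a)--(c). Define $\Delta>1$ by
\begin{equation}
\Delta(\Delta-1)=\frac{4}{r_*^2F_{xx}^*},
\label{Delta}
\end{equation}
and put $\sigma=\kappa+\omega$ and $w=\omega/\kappa$. We estimate in turn the
potential, the dipole transmission and the higher multipoles. The letter $C$
denotes positive constants independent of $\kappa$, $\omega$ and $j$.

\emph{The potential.} Let $s=x-x_h$ and $Q=F_{xx}^*/2$, and choose $y=0$ at
$s=r_*$. Since $\xi=O(\kappa)$, Taylor's formula gives, for small $s$ and
$\kappa$,
\begin{equation}
F=F_0\,[1+O(s)],\qquad F_0=2\kappa s+Qs^2,\qquad r=r_*+O(s+\kappa).
\end{equation}
In terms of $y_0=-\int_s^\infty ds/F_0$, one has exactly
\begin{equation}
F_0=\frac{\kappa^2}{Q\sinh^2\kappa y_0},\qquad
Qs+\kappa=\kappa\coth\kappa|y_0| .
\end{equation}
The second relation places $Qs+\kappa$ between $1/|y_0|$ and $\kappa+1/|y_0|$.
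Since $1/F-1/F_0=O(1/(s+\kappa))$, it follows that $y-y_0=O(\ln|y_0|)$.
Moreover, $\kappa^3/\sinh^2\kappa y$ and the $y$ derivative of
$\kappa^2/\sinh^2\kappa y$ are both bounded by $C|y|^{-3}$. At the other end,
(b) gives $r=y+O(\ln y)$. Altogether, uniformly for small $\kappa$,
\begin{align}
2W&=V_0+O(|y|^{-3}\ln|y|),\qquad
V_0=\frac{\Delta(\Delta-1)\kappa^2}{\sinh^2\kappa y}, && y\leq-y_1,\nonumber\\
2W&=2y^{-2}+O(y^{-3}\ln y), && y\geq y_1,
\label{tails}
\end{align}
for a sufficiently large constant $y_1$.

Near the horizon $F\leq CsF_x$, so $W$ is increasing there. By (b), it is
decreasing at large $x$. We choose $y_1$ so that $W$ is monotonic on both
half-lines in (\ref{tails}). On $[-y_1,y_1]$, $W$ has a uniform positive lower
bound.

\emph{The dipole.} Let $\psi_\pm$ be the solutions of Eq.~(\ref{maxwell}) with
$j=1$ that behave as $e^{\pm i\omega y}$ for $y\to\pm\infty$. Then
\begin{equation}
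{\cal T}_1=\frac{4\omega^2}{|\psi_+\psi_-'-\psi_-\psi_+'|^2}.
\label{wronsk}
\end{equation}
The corresponding solutions for the potentials $2/y^2$ and $V_0$ are
\begin{equation}
\phi_+=e^{i\omega y}\left(1+\frac{i}{\omega y}\right),\qquad
\phi_-=\Gamma(1-iw)\,P^{iw}_{\Delta-1}(\coth\kappa|y|).
\end{equation}
As $\sigma\to0$ at fixed $y$, we have $\phi_+/A_+\to1/y$ and
$\phi_-/A_-\to|y|^{1-\Delta}$, together with their derivatives. Here
$A_+=i/\omega$, and the large-argument form of the Legendre function
\cite{DLMF} gives
\begin{equation}
\frac{1}{|A_-|^2}=\left(\frac{\kappa}{2}\right)^{2\Delta-2}
\frac{|\Gamma(\Delta+iw)|^2}{\Gamma(\Delta-\frac12)^2}\,\frac{\sinh\pi w}{w}.
\label{A}
\end{equation}
This limit is uniform in $w$. Indeed, $\phi_-$ depends only on $\sigma y$ and
on $\kappa/\sigma\in[0,1]$, and it is continuous in the latter parameter,
endpoints included. At $\sigma y=0$ its equation has the fixed exponents
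$\Delta$ and $1-\Delta$, with a uniformly bounded remainder. Finally,
$\sigma^{\Delta-1}|A_-|$ is bounded away from $0$ and $\infty$ by Stirling's
formula.

Both $|\phi_+|$ and $|\phi_-|$ grow towards $y=0$. This is evident for
$\phi_+$. The function $N=|\phi_-|^2$ obeys
\begin{equation}
N'''+4\omega^2N'=4V_0N'+2V_0'N .
\end{equation}
Since $V_0$ is a power series in $e^{2\kappa y}$ with nonnegative coefficients,
induction on the order shows that the same holds for $N$. So $N$ is increasing.

Writing $\psi_-=\phi_-h$, we obtain for $y\leq-y_1$
\begin{equation}
h(y)=1+\int_{-\infty}^yK(y,y')\,(2W-V_0)(y')\,h(y')\,dy',\qquad
K(y,y')=\int_{y'}^y\frac{\phi_-(y')^2}{\phi_-(y'')^2}\,dy''.
\end{equation}
The monotonicity gives $|K|\leq|y'|$ and $|\partial_yK|\leq1$. By
Eq.~(\ref{tails}), $|y|\,|2W-V_0|$ has an integrable majorant independent of
$\kappa$. The Neumann series therefore converges uniformly in $\kappa$ and
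$\omega$, and the limit $\sigma\to0$ can be taken term by term. The same
argument applies to $\psi_+$.

Consequently $\psi_\pm/A_\pm\to u_\pm$, together with their derivatives, where
$u_\pm$ are the static solutions on the remnant itself:
\begin{equation}
u_\pm''=2Wu_\pm\quad(M=M_{min}),\qquad
u_+\sim y^{-1}\ \ (y\to\infty),\qquad
u_-\sim|y|^{1-\Delta}\ \ (y\to-\infty).
\end{equation}
Because $W>0$, $u_+$ is positive and decreasing, while $u_-$ is positive and
increasing. Their Wronskian ${\cal W}=u_+u_-'-u_-u_+'$ is thus a positive
constant. Equation (\ref{wronsk}) becomes
\begin{equation}
{\cal T}_1=\frac{4\omega^4}{|A_-|^2{\cal W}^2}\,[1+o(1)]
\qquad(\sigma\to0).
\label{T1}
\end{equation}

\emph{Higher multipoles.} Put $V=j(j+1)W$, and suppose that $V>\omega^2$ on
$[-y_1,y_1]$. There are then exactly two turning points $y_-<y_+$. Let $\psi$
be the scattering solution with unit amplitude incident from the right. The
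quantity $J=|\psi'|^2+(\omega^2-V)|\psi|^2$ obeys $J'=-V'|\psi|^2$. It equals
$2\omega^2{\cal T}_j$ at $-\infty$ and is at most $4\omega^2$ at $+\infty$.
The monotonicity of $V$ on the two tails gives
\begin{equation}
|\psi'(y_-)|^2\leq2\omega^2{\cal T}_j,\qquad |\psi'(y_+)|^2\leq4\omega^2 .
\end{equation}
Let $\zeta_j$ be the real solution with $\zeta_j(y_-)=1$ and $\zeta_j'(y_-)=0$,
and set
\begin{equation}
D_j=\zeta_j'(y_+)=\int_{y_-}^{y_+}(V-\omega^2)\,\zeta_j\,dy .
\label{D}
\end{equation}
We can write $\psi'(y_+)=D_j\psi(y_-)+\beta\psi'(y_-)$ with $\beta$ real.
Multiply this by $\overline{\psi'(y_-)}$ and take the imaginary part. Since the
conserved flux has magnitude $\omega{\cal T}_j$, we get
$D_j\,\omega{\cal T}_j\leq|\psi'(y_+)\psi'(y_-)|$, and hence
\begin{equation}
{\cal T}_j\leq8\omega^2/D_j^2 .
\label{barrier}
\end{equation}

We use this bound twice. First, when $j(j+1)$ exceeds a suitable multiple of
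$1+\omega^2$, Eq.~(\ref{D}) and $\zeta_j\geq1$ give $D_j\geq Cj(j+1)$. Using
${\cal T}_j\leq1$ for the remaining multipoles, we find for all $\omega$
\begin{equation}
\sum_{j\geq1}(2j+1){\cal T}_j\leq C(1+\omega^2).
\label{crude}
\end{equation}
The same proof applies on any compact range of $M>M_{min}$. So $P$ is finite,
continuous and positive for all $M>M_{min}$.

Second, let $\sigma$ be small. Choose a small constant $\varepsilon$, enlarge
$y_1$ if necessary, and put $Y=\varepsilon/\sigma$. By Eq.~(\ref{tails}),
\begin{equation}
6W-\omega^2\geq\frac{\Delta(\Delta-1)}{y^2}\ \ \text{on }[-Y,-y_1],\qquad
6W-\omega^2\geq\frac{15}{4y^2}\ \ \text{on }[y_1,Y].
\end{equation}
Comparison with the first Euler equation gives
$\zeta_2(-y_1)\geq\frac12(Y/y_1)^{\Delta-1}$. The function $\zeta_2$ is
increasing across $[-y_1,y_1]$. The second Euler equation has the exponents
$5/2$ and $-3/2$, so
\begin{equation}
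D_2\geq\zeta_2'(Y)\geq CY^{\Delta-1}Y^{3/2}.
\end{equation}
For $j\geq2$, comparison gives $\zeta_j\geq\zeta_2$ between the turning points
of $j=2$. Equation (\ref{D}) then implies $D_j\geq\frac16j(j+1)D_2$. Inserting
this in Eq.~(\ref{barrier}), we obtain
\begin{equation}
\sum_{j\geq2}(2j+1){\cal T}_j\leq C\,\omega^2\sigma^{2\Delta+1}.
\label{high}
\end{equation}

\emph{The luminosity.} We split the integral (\ref{lum}) at
$\omega=\sqrt\kappa$. By Eq.~(\ref{crude}), the higher frequencies contribute
$O(e^{-\pi/\sqrt\kappa})$. At the lower frequencies, Eq.~(\ref{high}) shows
that all $j\geq2$ together contribute $O(\kappa^{2\Delta+5})$. For the dipole
we use Eqs.~(\ref{A}) and (\ref{T1}), with
$\sinh(\pi w)/(e^{2\pi w}-1)=e^{-\pi w}/2$. The result is
\begin{equation}
P=B\,(2\pi T)^{2\Delta+4}\,[1+o(1)],\qquad
B=\frac{6\cdot4^{1-\Delta}}{\pi\,{\cal W}^2\,\Gamma(\Delta-\frac12)^2}
\int_0^\infty w^4e^{-\pi w}|\Gamma(\Delta+iw)|^2\,dw .
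\label{P}
\end{equation}
Integrating $dM/dt=-P$ with $\kappa^2\sim b\delta$, we find that every BH of
the family tends to the remnant and never reaches it in finite time:
\begin{equation}
M-M_{min}\sim\left[(1+\Delta)\,B\,b^{\Delta+2}\,t\right]^{-1/(1+\Delta)}
\qquad(t\to\infty).
\label{law}
\end{equation}

The Stefan--Boltzmann rate of \cite{Ali} vanishes as $\delta^2$, which would
give $\delta\propto1/t$. Since $\Delta>1$, \emph{no family obeying (a)--(c) has
that photon emission rate, and the approach to the remnant is always slower
than $t^{-1/2}$.} For the metric (\ref{metric}), Eq.~(\ref{K}) gives
$F_{xx}^*=3n/(4\ell^2)$, and so
\begin{equation}
\Delta=\frac12+\sqrt{\frac14+\frac{16}{3n}} .
\end{equation}
For the example $n=4$ used in \cite{Ali}, $\Delta\approx1.76$ and
$M-M_{min}\propto t^{-0.36}$.

Following Hiscock \cite{Hiscock}, one may represent the evaporation by the
ingoing flux (\ref{vaidya}) with $\dot M=-P(M)$. This gives an exact solution
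of Eq.~(\ref{field}). In it $M(v)>M_{min}$ at all times, so $F<0$ at $x=0$, and
no causal curve crosses $x=0$ outwards. The evaporating BH therefore keeps an
event horizon, whereas \cite{Ali} suggested that the remnant has none.

We close this section by comparing with earlier work on regular BHs. For a
simple zero, the metric (\ref{metric}) is a black bounce in the sense of
Simpson and Visser \cite{SV}. With $E=1/r$ in place of the curvature scale, the
case $n=2$ would be their metric, and $n=1$ would have the form found in
\cite{ABV}; the curvature at the throat would then grow with $M$. The scaling
$r_0\propto M^{1/3}$ is familiar from loop quantum gravity \cite{AOS}, and
another curvature dependent bounce was proposed in \cite{Estrada}. Dynamical
theories for bounces have been constructed in \cite{Fitkevich,AB,Mazza}. What
we add is the exact link with rainbow thermodynamics for general $f$ and $g$,
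the equivalence between a remnant and regularity, and the proof that a
stationary area at the remnant horizon is unavoidable.

Matching a near-horizon solution to a far solution is a standard way to find
greybody factors \cite{MalStr}. Kov\'a\v{c}ik \cite{Kovacik} applied it to
exactly extremal regular BHs and found a model dependent exponent.
L\"utf\"uo\u{g}lu \cite{Lut} showed numerically that accurate greybody factors
matter near a wormhole endpoint. Infinite evaporation times were obtained from
the Stefan--Boltzmann law in \cite{BKS,Alonso}. Equations (\ref{P}) and
(\ref{law}) give the thermal luminosity and the mass law for the whole class
(a)--(c), with all frequencies and multipoles under control.

\section{Conclusions}
\label{conclusions}

We have shown that the rainbow remnant can be realized as an exact, nonsingular
spacetime. When the rainbow functions are evaluated at the local curvature
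scale, the zero of $g/f$ that produces a minimum mass also bounds the curvature
and makes the geometry complete. For a simple zero, the temperature, entropy
and specific heat of \cite{Ali} follow from a covariant action. Independently
of this construction, any smooth realization ends in a degenerate horizon at a
stationary point of the area. Its photon emission follows Eq.~(\ref{P}) rather
than the Stefan--Boltzmann law.

These results have limits. The metric (\ref{metric}) is a postulate, and the
action was built to have it as a solution. We do not claim that a remnant forms
when $E$ is instead the energy of each emitted quantum, as in \cite{MWY}. The
action covers only spherical symmetry, so it says nothing about graviton
emission. The horizon beyond the throat is a Cauchy horizon whose stability we
have not studied, and we have not treated collapse from a regular center.

Finally, the thermal description requires $T\ll M-M_{min}$ \cite{Preskill}. For
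the functions (\ref{fg}), this means
$M-M_{min}\gg\eta^{-4/n}M_{min}$, up to a factor depending on $n$. The law
(\ref{law}) therefore has a wide range of physical validity when $\ell$ is well
above the Planck length. Below that range the emission must be treated one
quantum at a time, which we leave for future work.

\end{document}
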